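\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{thmtools,thm-restate}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\E}{\mathrm{E}}
\renewcommand{\P}{\mathrm{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\hit}{\mathrm{HIT}}
\newcommand{\rep}{\mathrm{REP}}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\paragraph}[1]{\vspace{0.15cm}\noindent{\bf #1}:}

\title{A Tight Analysis of $k$-means++ with a Random Number of Centers}
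\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $k$-means++ algorithm of Arthur and Vassilvitskii [SODA 2007] is $\Theta(\log k)$-approximate in expectation, but its hard inputs are tailored to one value of $k$. Rozho\v{n} [2026] showed that if the input is fixed first and $k$ is then drawn uniformly from $\{K,\dots,2K-1\}$, the algorithm is $O(1)$-approximate with constant probability. He asked whether this also holds in expectation.

We prove that it does. More generally, on every input, the $q$-th largest of the expected approximation ratios for $k=1,\dots,K$ is $O(\log(2K/q))$. This is tight for all $q$ and $K$. The proof counts the hits that a cluster receives during the whole run, an approach that Grunau, \"Oz\"udo\u{g}ru, Rozho\v{n}, and T\v{e}tek [SODA 2023] developed for greedy $k$-means++.

The greedy variant itself has no such guarantee. With $2\le\ell\le K^{0.1}$ candidates per step, there is a single input on which its expected ratio is $\Omega(\ell^2\log^2K/\log^2(\ell\log K))$ for all $k\in\{K,\dots,2K-1\}$ at once.
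\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec:intro}

We study how many values of $k$ can be hard for $k$-means++ \cite{AV07} on one and the same input. For any single $k$, there is an input on which the algorithm loses a factor of $\Theta(\log k)$ in expectation. We show that such values of $k$ are rare on every input: the fraction of them with expected ratio above $\alpha$ is exponentially small in $\alpha$. In particular, $k$-means++ with a random number of centers is a constant approximation in expectation, which answers a question of Rozho\v{n} \cite{Roz26}.

\paragraph{Clustering}
The input to the $k$-means problem is a finite multiset $X\subseteq\R^d$ and a \emph{budget} $k$. Given centers $C$, a point $x$ has cost $\phi(x,C)=\min_{c\in C}\|x-c\|^2$, and a set $Q\subseteq X$ has cost $\phi(Q,C)=\sum_{x\in Q}\phi(x,C)$. We write $\OPT_k$ for the minimum of $\phi(X,C)$ over all sets $C\subseteq\R^d$ of $k$ centers.

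\paragraph{$k$-means++}
The standard way to initialize a $k$-means heuristic is Algorithm~\ref{alg:kmpp}. The budget only tells it when to stop, so a single run produces solutions $C_1\subseteq C_2\subseteq\cdots$ for all budgets. We denote the expected approximation ratio at budget $k$ by
\[
R_k(X)=\frac{\E[\phi(X,C_k)]}{\OPT_k}.
\]
If $\OPT_k=0$, the algorithm also reaches cost zero within $k$ steps, and we set $R_k(X)=1$. Arthur and Vassilvitskii \cite{AV07} proved that the worst case of $R_k(X)$ is $\Theta(\log k)$.

\begin{algorithm}[ht]
\caption{$k$-means++ seeding}
\label{alg:kmpp}
Input: $X$, $k$
\begin{algorithmic}[1]
\State Draw $c_1$ uniformly from $X$ and let $C_1=\{c_1\}$.
\For{$s=1,\dots,k-1$}
\State Draw $c_{s+1}=x$ with probability $\phi(x,C_s)/\phi(X,C_s)$ and let $C_{s+1}=C_s\cup\{c_{s+1}\}$.
\EndFor
\State \Return $C_k$
\end{algorithmic}
\end{algorithm}

\paragraph{A random number of centers}
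In applications, the exact budget is often somewhat arbitrary. Rozho\v{n} \cite{Roz26} modeled this by letting the adversary fix $X$ and $K$, after which $k$ is drawn uniformly from $\{K,\dots,2K-1\}$. The algorithm and the optimum both get $k$ centers. He proved that $k$-means++ is then $O(1)$-approximate with constant probability, and left open whether its expected ratio is $O(1)$. Our main result settles this question.

\begin{restatable}{theorem}{thmRandom}
\label{thm:random}
For every input $X$ and every $K\ge1$, we have $\frac1K\sum_{k=K}^{2K-1}R_k(X)=O(1)$. More generally, let $1\le\Delta\le K$ and let $k$ be drawn from a distribution on $\{1,\dots,K\}$ in which every value has probability at most $1/\Delta$. Then $\E_k[R_k(X)]=O(\log(2K/\Delta))$.
\end{restatable}

The case $\Delta=1$ is the classical bound. A geometric budget also gives ratio $O(1)$, because a nonincreasing distribution is a mixture of uniform distributions on sets $\{1,\dots,K\}$. The expectation is the highest moment that can be bounded: for every $\delta>0$, the $(1+\delta)$-th moment of $\phi(X,C_k)/\OPT_k$ can be arbitrarily large even for a random $k$ (Proposition~\ref{prop:moments}).

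Theorem~\ref{thm:random} follows from a tight bound on the number of hard budgets.

\begin{restatable}{theorem}{thmQuantile}
\label{thm:quantile}
For every input $X$ and all $1\le q\le K$, the $q$-th largest of the numbers $R_1(X),\dots,R_K(X)$ is $O(\log(2K/q))$.
\end{restatable}

There are inputs with $q$ consecutive budgets of ratio $\Omega(\log(2K/q))$, so both theorems are tight up to constant factors (Proposition~\ref{prop:tight}).

\paragraph{Which budgets are hard}
Both theorems come from a guarantee that depends on the input only through the sequence $\OPT_1,\OPT_2,\dots$. For $j\ge1$, define the \emph{effective number of clusters}
\begin{equation}
\label{eq:N}
N_j=\sum_{s=1}^{j-1}\left(\frac{\OPT_{j-1}}{\OPT_s}\right)^{1/3}\le j-1 .
\end{equation}

\begin{restatable}{theorem}{thmInstance}
\label{thm:instance}
Let $1\le j\le k$ and suppose that $\OPT_k>0$. Then
\[
\E[\phi(X,C_k)]=O\left(\log\left(2+\frac{N_j}{k-j+1}\right)\right)\cdot\OPT_j .
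\]
\end{restatable}

With $j$ in place of $N_j$, this is the bicriteria bound of Makarychev, Reddy, and Shan \cite{MRS20}, up to constants. But $N_j$ can be far smaller than $j$. For example, if every additional center lowers the optimum by at least a $\delta$ fraction, then $N_j=O(1/\delta)$, and $R_k(X)=O(\log(2/\delta))$ for \emph{every} $k$. All three theorems extend to arbitrary metrics and to other powers of the distance, including $k$-median (Appendix~\ref{sec:metric}).

\paragraph{The greedy rule is different}
Greedy $k$-means++ draws $\ell$ independent candidates in each step, from the same distribution as Algorithm~\ref{alg:kmpp}, and keeps the one that gives the lowest cost. Grunau, \"Oz\"udo\u{g}ru, Rozho\v{n}, and T\v{e}tek \cite{GORT23} showed that for a fixed budget and $\ell\le k^{0.1}$ its ratio is $\ell^3\log^3k$ up to lower-order factors. We show that most of this loss survives a random budget.

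\begin{restatable}{theorem}{thmGreedy}
\label{thm:greedy}
For every $K$ and $2\le\ell\le K^{0.1}$, there is a Euclidean input on which greedy $k$-means++ has expected approximation ratio $\Omega(\ell^2\log^2K/\log^2(\ell\log K))$ for every $k\in\{K,\dots,2K-1\}$.
\end{restatable}

We do not claim that Theorem~\ref{thm:greedy} is tight. We also make no attempt to optimize the constants in Theorems~\ref{thm:random}--\ref{thm:instance}, and they are large.

\paragraph{Related work}
The closest work is \cite{Roz26}. Besides the question, we take from it the partition of the budgets into blocks of comparable optimum cost, and the use of $\OPT_s$ as a lower bound on the cost after $s$ steps.

Our method comes from \cite{GORT23}. The classical analysis looks at an optimal cluster once, when it receives its first center. That paper instead counts the hits to a cluster over the whole run. It bounds the expected number of future hits by a potential, and it confines the main argument to a window of costs of polynomial width, outside of which hits are negligible. We follow the same plan, with a potential that controls products of hit counts. Our hard instance for the greedy rule modifies the one in \cite{GORT23}.

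For a fixed budget, the constant in the $O(\log k)$ bound was improved in \cite{MRS20} and by Kaplan and Naori \cite{KN26}. Reddy \cite{Red26} determined the worst-case ratio exactly; it is $2\ln k+O(1)$. His proof also follows a cluster beyond its first hit, in order to show that later hits repair a poor first one. Bicriteria guarantees appear in \cite{ADK09,Wei16,MRS20,KN26}. They compare $C_k$ with an optimum that has fewer than $k$ centers. That optimum can exceed $\OPT_k$ by any factor, so these results do not imply Theorem~\ref{thm:random}. Ostrovsky, Rabani, Schulman, and Swamy \cite{ORSS06} analyzed a related seeding under the assumption $\OPT_k\ll\OPT_{k-1}$. Random budgets were studied for submodular maximization in \cite{RZ22}. Other algorithms build nested solutions that are good for all budgets \cite{MP03,CKNY08}.

\paragraph{Roadmap}
Section~\ref{sec:intuitive} describes the ideas informally, and Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:hits} proves the main lemma, a tail bound obtained by counting hits. Section~\ref{sec:analysis} derives Theorems~\ref{thm:random}--\ref{thm:instance} from it. Section~\ref{sec:greedy} proves Theorem~\ref{thm:greedy}. The appendices contain the lower bounds for $k$-means++ and the extension to other metrics.

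\section{Intuitive explanations}
\label{sec:intuitive}

In this section we review the known arguments, explain why they do not give a bound in expectation, and describe what replaces them. The proofs in the later sections do not rely on this discussion.

\subsection{Analyzing $k$-means++ with a random budget}

Fix an optimal solution with $j\le k$ clusters. A cluster is \emph{covered} once it contains a center, and a step is \emph{bad} if its center falls into a cluster that is already covered. The covered clusters cost at most $5\OPT_j$ in expectation. A cluster can remain uncovered after $k$ steps only if at least $w=k-j+1$ steps were bad.

The classical analysis charges each bad step the current average cost of an uncovered cluster. This costs $O(\OPT_j/u)$ per step when $u$ clusters are uncovered, and the sum over $u$ gives the logarithm.

The argument of \cite{Roz26} counts bad steps instead. The cost after $s$ steps is at least $\OPT_s$, so step $s+1$ is bad with probability at most $5\OPT_j/\OPT_s$. For most $k$, one can choose $j$ such that $\OPT_j=O(\OPT_k)$ and such that these probabilities, summed over $s<j$, are much less than $w$. Markov's inequality then gives a good solution with constant probability.

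\subsection{The phantom menace}

The trouble lies in the rare runs with many bad steps. Let us try to bound the probability that the final cost exceeds $\theta$. On such a run, the cost after $s$ steps is at least $\max(\theta,\OPT_s)$. Define
\begin{equation}
\label{eq:Y}
Y_\theta=\sum_{s=1}^{k}\frac{1}{\max(\theta,\OPT_s)} .
\end{equation}
Markov's inequality for the number of bad steps gives $\P(\phi(X,C_k)>\theta)\le5\OPT_j\cdot Y_\theta/w$. This bound never decays faster than $1/\theta$. When we integrate it, every doubling of $\theta$ contributes at least a constant multiple of $\OPT_j$, and the number of doublings is not bounded in terms of $k$.

A tail of order $1/\theta$ is not just an artifact. If $\OPT_k\ll\OPT_{k-1}$, a single bad step can have probability about $\OPT_k/\OPT_{k-1}$ and raise the cost to about $\OPT_{k-1}$. We need to show that the tail gets lighter beyond $\OPT_{k-1}$.

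\subsection{Attack of the second hit}

To end far above $\OPT_{j-1}$, the algorithm has to waste one more center, this time with respect to a solution with $j-1$ clusters. If the two mistakes were independent, their probabilities would multiply. Our main lemma says that they do multiply, up to a constant.

\begin{restatable}{lemma}{lemTail}
\label{lem:tail}
Let $2\le j\le k$, let $w=k-j+1$, and suppose that $\OPT_k>0$. For every $\theta>0$,
\[
\P\big(\phi(X,C_k)>\theta\big)\le5000\cdot\OPT_j\cdot\OPT_{j-1}\cdot\left(\frac{Y_\theta}{w}\right)^2 .
\]
\end{restatable}

The mistakes are not independent. The first center in a cluster may be a distant outlier, which makes another hit likely with respect to both solutions. Indeed, the cost of a covered cluster has no useful second moment. So we work with the \emph{number of hits} rather than with the cost. Every hit to a cluster, and not only the first one, brings its expected cost down to five times its optimum. Each further hit therefore needs its own piece of bad luck. We turn this into a potential that bounds products of hit counts.

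If $w\ge2$, the second moment of the number of bad steps proves the lemma. The delicate case is $w=1$. There we merge two optimal clusters into a set $Q$ whose optimal one-center cost is $O(\OPT_{j-1})$, and we have to bound the probability that $Q$ is hit three times. Two of the three hits lie in the same original cluster. We show that reordering three hits changes their weight only by a constant factor, so we may pretend that these two come last. The second hit then contributes a factor $\OPT_{j-1}$ and the third a factor $\OPT_j$.

\subsection{The guarantee awakens}

Let $L=1+N_j/w$. Lemma~\ref{lem:tail} shows that costs above $L^6\cdot\OPT_{j-1}$ contribute only $O(\OPT_j)$ to the expectation. We may therefore cap the cost at this value. Under the cap, a bad step does limited harm, and all but the last $\mathrm{poly}(L)\cdot w$ steps are so unlikely to be bad that we can ignore them. The classical analysis, applied to the remaining window, loses only $O(\log L)$. Finally, a short counting argument shows that only an $O(1/L)$ fraction of the budgets have a parameter as large as $L$.

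\subsection{Lower bound for the greedy rule}

The instance of \cite{GORT23} contains a heavy point $c$ with a light point $b$ next to it. Groups of isolated points act as clocks. They keep the greedy rule busy, so that it rejects $c$ about $\ell^2\log^2K$ times, whereas it accepts $b$ whenever $b$ is offered. We replace $b$ by a sequence $b_1,b_2,\dots$ converging to $c$. Accepting $b_j$ early is a costly mistake for the budget at which $b_j$ is the first point that the optimum leaves out. In this way every budget gets its own trap, and all traps share the same clocks.

\section{Preliminaries}
\label{sec:prelim}

Copies of a point in the multiset $X$ count as different elements. We write $C+x$ for $C\cup\{x\}$. For nonempty $Q\subseteq X$, let $\mu(Q)$ be its centroid and let $\phi^*(Q)=\phi(Q,\{\mu(Q)\})$ be its optimal cost with one center. We recall that
\begin{equation}
\label{eq:centroid}
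\phi(Q,\{y\})=\phi^*(Q)+|Q|\cdot\|y-\mu(Q)\|^2 .
\end{equation}
If $\OPT_j>0$, an optimal solution with $j$ centers partitions $X$ into $j$ nonempty \emph{clusters} $P$, and $\sum_P\phi^*(P)=\OPT_j$. We always have $\phi(X,C_s)\ge\OPT_s$.

We set $C_0=\emptyset$ and $\phi(x,\emptyset)=\mathrm{diam}(X)^2$. With this convention, the first step of Algorithm~\ref{alg:kmpp} follows the same rule as the others. For all $C\subseteq X$ and $x,y\in X$, we have $\phi(y,C+x)=\min(\phi(y,C),\|x-y\|^2)$, and the function $\sqrt{\phi(\cdot,C)}$ is $1$-Lipschitz. We write $\E_{s+1}$ for the expectation over step $s+1$, given the first $s$ steps.

\paragraph{A standard lemma}
The upper bounds use one result from the literature.

\begin{lemma}[{\cite[Lemma 3.1]{AV07}, \cite[Lemma 4.1]{MRS20}}]
\label{lem:five}
Let $Q,C\subseteq X$ with $\phi(Q,C)>0$, and draw $x\in Q$ with probability $\phi(x,C)/\phi(Q,C)$. Then $\E[\phi(Q,C+x)]\le5\phi^*(Q)$. If $C=\emptyset$, the expectation equals $2\phi^*(Q)$.
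\end{lemma}

\paragraph{Two geometric facts}
The first fact says that the order of two consecutive samples matters little.

\begin{lemma}
\label{lem:swap}
For all $C\subseteq X$ and $x,y\in X$, we have $\phi(x,C)\,\phi(y,C+x)\le4\,\phi(y,C)\,\phi(x,C+y)$.
\end{lemma}
\begin{proof}
Let $a=\sqrt{\phi(x,C)}$, $b=\sqrt{\phi(y,C)}$, and $d=\|x-y\|$, so that $a\le b+d$. We need $a\min(b,d)\le2b\min(a,d)$. If $a\le d$, the left side is at most $ab$. Otherwise it is at most $(b+d)\min(b,d)\le2bd$.
\end{proof}

The second is an instance of the usual argument for projecting one solution onto another (see, e.g., \cite{CKNY08}).

\begin{lemma}
\label{lem:merge}
Let $j\ge2$ and $\OPT_j>0$. Every optimal solution with $j$ centers has two clusters $P_1\ne P_2$ with $\phi^*(P_1\cup P_2)\le9\,\OPT_{j-1}$.
\end{lemma}
\begin{proof}
Let $O$ be an optimal set of $j-1$ centers. Two of the $j$ centroids, say $\mu(P_1)$ and $\mu(P_2)$, have the same nearest point $o\in O$. For $x\in P_i$,
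\[
\|x-o\|\le\|x-\mu(P_i)\|+\mathrm{dist}(\mu(P_i),O)\le2\|x-\mu(P_i)\|+\mathrm{dist}(x,O).
\]
Minkowski's inequality gives $\sqrt{\phi(P_1\cup P_2,\{o\})}\le2\sqrt{\OPT_j}+\sqrt{\OPT_{j-1}}\le3\sqrt{\OPT_{j-1}}$.
\end{proof}

\section{Bounds on repeated hits by $k$-means++}
\label{sec:hits}

This section proves Lemma~\ref{lem:tail}. We set up the hit counts in Section~\ref{subsec:prep}, bound their products by a potential argument in Section~\ref{subsec:potential}, and deduce the lemma in Section~\ref{subsec:tail}.

Throughout, we fix $\theta>0$ and $k$ with $\OPT_k>0$, and we abbreviate $Y=Y_\theta$. We run the algorithm for $k+1$ steps, which is possible because $\phi(X,C_k)\ge\OPT_k>0$.

\subsection{Preparatory definitions and bounds}
\label{subsec:prep}

\begin{definition}[Hits]
For $0\le s\le k$, step $s+1$ is \emph{active} if $s=0$ or $\phi(X,C_s)>\theta$. The step \emph{hits} a set $Q\subseteq X$ if it is active and $c_{s+1}\in Q$. Let $\hit_s(Q)$ be the number of hits to $Q$ in the first $s$ steps. The number of \emph{repeated hits} is $\rep(Q)=\max(\hit_{k+1}(Q)-1,\,0)$.
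\end{definition}

For $1\le s\le k$, let $y_s=1/\max(\theta,\OPT_s)$, so that $Y=y_1+\dots+y_k$. Given the first $s\ge1$ steps, every $x\in X$ satisfies
\begin{equation}
\label{eq:rate}
\P(\text{step $s+1$ is active and }c_{s+1}=x)\le y_s\cdot\phi(x,C_s).
\end{equation}

\begin{definition}[Weight of $r$ further hits]
For $Q,C\subseteq X$, let $V_0(Q,C)=1$ and
\[
V_r(Q,C)=\sum_{x\in Q}\phi(x,C)\,V_{r-1}(Q,C+x)\qquad\text{for }r\ge1.
\]
Let $\lambda_r(Q)$ be the least $\lambda\ge0$ such that $V_{r+1}(Q,C)\le\lambda\cdot\phi(Q,C)$ for all $C\subseteq X$.
\end{definition}

We have $V_1(Q,C)=\phi(Q,C)$, and adding centers to $C$ can only decrease $V_r(Q,C)$. These sums play the role that sums of squared volumes play in volume sampling \cite{DRVW06}. A volume does not depend on the order of the points, and Lemma~\ref{lem:swap} is our substitute for that property.

\begin{claim}
\label{cl:lambda}
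Let $Q\subseteq X$ be nonempty.
\begin{enumerate}
\item We have $\lambda_1(Q)\le5\phi^*(Q)$ and $\lambda_2(Q)\le25\phi^*(Q)^2$.
\item If $Q$ is the disjoint union of nonempty sets $P_1,P_2$, then $\lambda_2(Q)\le525\,\big(\phi^*(P_1)+\phi^*(P_2)\big)\,\phi^*(Q)$.
\end{enumerate}
\end{claim}
\begin{proof}
Lemma~\ref{lem:five} says that
\begin{equation}
\label{eq:V2}
V_2(Q,C)\le5\phi^*(Q)\,V_1(Q,C)\qquad\text{for all }C\subseteq X.
\end{equation}
Applying this to each $C+x$ gives $V_3(Q,C)\le5\phi^*(Q)V_2(Q,C)$. This proves the first item.

For the second item, write $T(x,y,z)=\phi(x,C)\,\phi(y,C+x)\,\phi(z,C+x+y)$, so that $V_3(Q,C)$ is the sum of $T$ over $Q^3$. By Lemma~\ref{lem:swap}, exchanging two adjacent arguments changes $T$ by a factor of at most $4$. Hence $T(x,y,z)\le4T(y,x,z)$ and $T(x,y,z)\le16T(z,x,y)$. In every triple, some two entries lie in the same part $P_i$, and one of the orders $(x,y,z)$, $(y,x,z)$, $(z,x,y)$ puts them last. Therefore
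\begin{align*}
V_3(Q,C)&\le(1+4+16)\sum_{x\in Q}\ \sum_{i=1,2}\ \sum_{y,z\in P_i}T(x,y,z)
=21\sum_{x\in Q}\phi(x,C)\sum_{i=1,2}V_2(P_i,C+x)\\
&\le105\sum_{x\in Q}\phi(x,C)\sum_{i=1,2}\phi^*(P_i)\,\phi(P_i,C+x)
\le105\big(\phi^*(P_1)+\phi^*(P_2)\big)V_2(Q,C),
\end{align*}
where we used \eqref{eq:V2} for $P_1$ and $P_2$. One more application of \eqref{eq:V2}, now for $Q$, finishes the proof.
\end{proof}

\subsection{A potential for products of hit counts}
\label{subsec:potential}

\begin{lemma}
\label{lem:product}
For pairwise disjoint sets $Q_1,\dots,Q_t\subseteq X$ and integers $r_1,\dots,r_t\ge1$,
\[
\E\left[\prod_{i=1}^t\binom{\rep(Q_i)}{r_i}\right]\le\prod_{i=1}^t\lambda_{r_i}(Q_i)\,Y^{r_i}.
\]
\end{lemma}

We give each set its own potential. Fix $Q$ and $r$, and abbreviate $n_s=\hit_s(Q)$. For $1\le s\le k+1$, let $\tau_s=y_s+\dots+y_k$, so that $\tau_1=Y$ and $\tau_{k+1}=0$. For $0\le s\le k+1$, define
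\[
\Phi_s=\begin{cases}
\lambda_r(Q)\,Y^r&\text{if }n_s=0,\\[2pt]
\displaystyle\sum_{a=0}^{r}\binom{n_s-1}{r-a}\,V_a(Q,C_s)\,\tau_s^{\,a}&\text{if }n_s\ge1,
\end{cases}
\]
with $0^0=1$. The term with index $a$ accounts for the $r$-tuples of repeated hits of which $r-a$ are in the past and $a$ are still to come. At the two ends we have
\begin{equation}
\label{eq:ends}
\Phi_0=\lambda_r(Q)\,Y^r\qquad\text{and}\qquad\Phi_{k+1}\ge\binom{\rep(Q)}{r}.
\end{equation}

\begin{claim}
\label{cl:step}
Let $0\le s\le k$ and fix the first $s$ steps. There are a number $A\ge0$ and a random variable $J$, which vanishes unless step $s+1$ hits $Q$, such that
\[
\Phi_{s+1}\le A+J\qquad\text{and}\qquad A+\max(\E_{s+1}[J],0)\le\Phi_s .
\]
\end{claim}
\begin{proof}
Suppose first that $n_s=0$. Take $A=\Phi_s$ and $J=\Phi_{s+1}-\Phi_s$. If the step hits $Q$, then $\Phi_{s+1}=V_r(Q,C_{s+1})\tau_{s+1}^r$. Conditioned on a hit, the new center is $x\in Q$ with probability $\phi(x,C_s)/\phi(Q,C_s)$. So the conditional expectation of $\Phi_{s+1}$ is at most $Y^rV_{r+1}(Q,C_s)/\phi(Q,C_s)\le A$, and $\E_{s+1}[J]\le0$.

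Now suppose that $n_s\ge1$, which implies $s\ge1$. Take
\[
A=\sum_{a=0}^{r}\binom{n_s-1}{r-a}V_a(Q,C_s)\,\tau_{s+1}^{\,a},\qquad
J=\one[\text{hit}]\cdot\sum_{a=0}^{r-1}\binom{n_s-1}{r-a-1}V_a(Q,C_{s+1})\,\tau_{s+1}^{\,a}.
\]
Pascal's rule and $V_a(Q,C_{s+1})\le V_a(Q,C_s)$ give $\Phi_{s+1}\le A+J$. By \eqref{eq:rate} and the definition of $V_{a+1}$,
\[
0\le\E_{s+1}[J]\le y_s\sum_{a=0}^{r-1}\binom{n_s-1}{r-a-1}V_{a+1}(Q,C_s)\,\tau_{s+1}^{\,a}
=\sum_{a=1}^{r}\binom{n_s-1}{r-a}V_a(Q,C_s)\,y_s\tau_{s+1}^{\,a-1}.
\]
For $a\ge1$ we have $\tau_{s+1}^a+y_s\tau_{s+1}^{a-1}\le(\tau_{s+1}+y_s)^a=\tau_s^a$. Hence $A+\E_{s+1}[J]\le\Phi_s$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:product}]
Let $\Phi^i_s$, $A_i$, and $J_i$ be the above quantities for $(Q_i,r_i)$. The sets are disjoint, so at most one $J_i$ is nonzero in any outcome of step $s+1$. Since the potentials are nonnegative,
\[
\prod_i\Phi^i_{s+1}\le\prod_i(A_i+J_i)=\prod_iA_i+\sum_iJ_i\prod_{i'\ne i}A_{i'} .
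\]
The expectation of the right side is at most $\prod_i\big(A_i+\max(\E_{s+1}[J_i],0)\big)\le\prod_i\Phi^i_s$. Thus the product of the potentials is a supermartingale, and the lemma follows from \eqref{eq:ends}.
\end{proof}

\subsection{From hits to the tail bound}
\label{subsec:tail}

\lemTail*

\begin{proof}
Fix an optimal solution with $j$ clusters. For any family $\mathcal F$ of its clusters, let $B_{\mathcal F}=\sum_{P\in\mathcal F}\rep(P)$. By Lemma~\ref{lem:product} and the first item of Claim~\ref{cl:lambda},
\begin{align}
\E\left[\binom{B_{\mathcal F}}{2}\right]
&=\sum_{P\in\mathcal F}\E\left[\binom{\rep(P)}{2}\right]+\sum_{\{P,P'\}\subseteq\mathcal F,\ P\ne P'}\E[\rep(P)\rep(P')]\nonumber\\
&\le25\,Y^2\Big(\sum_{P\in\mathcal F}\phi^*(P)\Big)^2\le25\,\OPT_j^2\,Y^2. \label{eq:pairs}
\end{align}
If $\phi(X,C_k)>\theta$, then all $k+1$ steps are active. In that case, any partition of $X$ into $p$ sets receives at least $k+1-p$ repeated hits in total.

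Suppose that $w\ge2$, and let $\mathcal F$ consist of all $j$ clusters. If $\phi(X,C_k)>\theta$, then $B_{\mathcal F}\ge w$, and so $\binom{B_{\mathcal F}}{2}\ge w^2/4$. By Markov's inequality and \eqref{eq:pairs}, this has probability at most $100\,\OPT_j^2Y^2/w^2$. As $\OPT_j\le\OPT_{j-1}$, we are done.

Suppose that $w=1$, that is, $j=k$. Let $Q=P_1\cup P_2$ be given by Lemma~\ref{lem:merge}, and let $\mathcal F$ consist of the other $k-2$ clusters. Together with $Q$, they partition $X$ into $k-1$ sets. If $\phi(X,C_k)>\theta$, then $B_{\mathcal F}+\rep(Q)\ge2$. Hence
\begin{align*}
\P(\phi(X,C_k)>\theta)&\le\E\left[\binom{B_{\mathcal F}}{2}\right]+\E[B_{\mathcal F}\cdot\rep(Q)]+\E\left[\binom{\rep(Q)}{2}\right]\\
&\le\big(25\,\OPT_j^2+25\,\OPT_j\,\phi^*(Q)+525\,\OPT_j\,\phi^*(Q)\big)\,Y^2 .
\end{align*}
The first term is bounded by \eqref{eq:pairs}. The other two are bounded by Lemma~\ref{lem:product}, together with the first and the second item of Claim~\ref{cl:lambda}, respectively. Since $\phi^*(Q)\le9\,\OPT_{j-1}$, the total is at most $4975\,\OPT_j\OPT_{j-1}Y^2$.
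\end{proof}

\section{Analysis of $k$-means++ with a random budget}
\label{sec:analysis}

We first bound the cost capped at a threshold. Combining this with Lemma~\ref{lem:tail} gives Theorem~\ref{thm:instance}. We then count the hard budgets.

\subsection{The capped cost}

The next proposition restricts the analysis of \cite{AV07}, in the form given by Dasgupta \cite{Das13}, to a window of steps. As in \cite{MRS20}, the last steps are treated separately in order to profit from the spare centers.

\begin{proposition}
\label{prop:capped}
Let $1\le j\le k$, let $w=k-j+1$, and suppose that $\OPT_k>0$. For every $\theta>0$ and every integer $m\ge w$,
\[
\E\big[\min(\phi(X,C_k),\theta)\big]\le\OPT_j\cdot\left(35+25\ln\frac mw+\frac{15\,\theta}{w}\sum_{1\le s<j-m}\frac1{\OPT_s}\right).
\]
\end{proposition}
\begin{proof}
Fix an optimal solution with $j$ clusters. A cluster is \emph{covered} after $s$ steps if one of $c_1,\dots,c_s$ belongs to it. Let $h_s$ and $U_s$ be the costs, with respect to $C_s$, of the covered and of the uncovered clusters. Let $u_s$ be the number of uncovered clusters. The sequence $U_s$ is nonincreasing. Applying Lemma~\ref{lem:five} to each cluster at the step that covers it, and using that its cost can only drop afterwards, we get
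\begin{equation}
\label{eq:covered}
\E[h_s]\le5\,\OPT_j\qquad\text{for all }s.
\end{equation}

For $1\le s\le k-1$, let $I_s$ indicate that $c_{s+1}$ lies in a cluster that is already covered. Then $\E_{s+1}[I_s]=h_s/\phi(X,C_s)$ and $u_s=j-s+I_1+\dots+I_{s-1}$. Call the index $s$ \emph{early} if $s<j-m$, \emph{middle} if $j-m\le s<j-w$, and \emph{late} if $s\ge j-w$. Let $B_1,B_2,B_3$ be the sums of $I_s$ over the early, middle, and late indices. If $U_k>0$, then $u_k\ge1$, and so $B_1+B_2+B_3\ge w$. At least one of the following three cases then occurs.

\emph{Case 1: $B_1\ge w/3$.} Here we bound $\min(U_k,\theta)$ by $\theta$. By \eqref{eq:covered}, we have $\E[I_s]\le5\OPT_j/\OPT_s$. By Markov's inequality, this case contributes at most
\[
\theta\cdot\frac3w\sum_{1\le s<j-m}\frac{5\,\OPT_j}{\OPT_s}
\]
to $\E[\min(U_k,\theta)]$.

\emph{Case 2: $B_3\ge w/3$.} Here $U_k\le\frac3w\sum_{s\text{ late}}I_sU_s$. There are fewer than $2w$ late indices, and $\E[I_sU_s]=\E[h_sU_s/\phi(X,C_s)]\le5\OPT_j$. So this case contributes at most $30\,\OPT_j$.

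\emph{Case 3: $B_2>w/3>B_1$.} We may assume that middle indices exist, since otherwise this case does not occur. For $1\le s\le j-w$ we have $u_s\ge j-s\ge w$, and we let $a_s=U_s/u_s$. In this case $u_{j-w}=w+B_1+B_2\le5B_2$, and hence $U_k\le U_{j-w}\le5B_2\,a_{j-w}$.

We check that $a_s$ is a supermartingale. Let $s<j-w$, so that $u_s\ge2$. If $I_s=1$, then $a_{s+1}\le a_s$. Conditioned on $I_s=0$, an uncovered cluster $P$ is chosen with probability $\phi(P,C_s)/U_s$. By the Cauchy--Schwarz inequality, its expected cost is at least $U_s/u_s$. So the conditional expectation of $a_{s+1}$ is at most $(U_s-U_s/u_s)/(u_s-1)=a_s$.

For a middle index $s$, we now get
\[
\E[I_s\,a_{j-w}]\le\E[I_s\,a_{s+1}]\le\E[I_s\,a_s]=\E\left[\frac{h_s}{\phi(X,C_s)}\cdot\frac{U_s}{u_s}\right]\le\frac{5\,\OPT_j}{j-s}.
\]
As $j-s$ ranges within $\{w+1,\dots,m\}$, this case contributes at most $25\,\OPT_j\ln(m/w)$.

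The proposition follows from $\min(\phi(X,C_k),\theta)\le h_k+\min(U_k,\theta)$ and \eqref{eq:covered}.
\end{proof}

\subsection{The guarantee for one budget}

\thmInstance*

\begin{proof}
For $j=1$, Lemma~\ref{lem:five} gives $\E[\phi(X,C_k)]\le2\OPT_1$. Let $j\ge2$, and write
\[
w=k-j+1,\qquad G=\OPT_{j-1},\qquad L=1+\frac{N_j}{w},\qquad\theta^*=L^6G,\qquad m=\lceil L^5\rceil\,w.
\]
We split the expectation as
\[
\E[\phi(X,C_k)]=\E[\min(\phi(X,C_k),\theta^*)]+\int_{\theta^*}^\infty\P(\phi(X,C_k)>\theta)\,d\theta .
\]

We start with the integral. For $\theta\ge G$ we have $\max(\theta,\OPT_s)\ge\theta^{2/3}\max(G,\OPT_s)^{1/3}$. The maximum on the right equals $\OPT_s$ for $s<j$, and it equals $G$ for the $w$ indices $j\le s\le k$. By \eqref{eq:N} and \eqref{eq:Y},
\[
Y_\theta\le\theta^{-2/3}G^{-1/3}(N_j+w)=\theta^{-2/3}G^{-1/3}Lw .
\]
Lemma~\ref{lem:tail} therefore bounds the integral by
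\[
5000\,\OPT_j\,L^2G^{1/3}\int_{\theta^*}^\infty\theta^{-4/3}\,d\theta=15000\,\OPT_j\,L^2\left(\frac{G}{\theta^*}\right)^{1/3}=15000\,\OPT_j .
\]

We turn to the capped cost. For $1\le v\le j-1$, each of the last $v$ terms of $N_j$ is at least $(G/\OPT_{j-v})^{1/3}$. Hence $\OPT_{j-v}\ge G\,(v/N_j)^3$, and
\[
\sum_{1\le s<j-m}\frac1{\OPT_s}\le\frac{N_j^3}{G}\sum_{v>m}\frac1{v^3}\le\frac{N_j^3}{2Gm^2}\le\frac{w}{2GL^7}\le\frac{w}{2\theta^*}.
\]
By Proposition~\ref{prop:capped}, the capped cost has expectation at most $(43+25\ln(2L^5))\,\OPT_j$. Altogether, $\E[\phi(X,C_k)]\le(16000+125\ln L)\,\OPT_j$.
\end{proof}

\subsection{Counting the hard budgets}

\thmQuantile*

\begin{proof}
Budgets with $\OPT_k=0$ have ratio $1$, so we consider only those $k\le K$ with $\OPT_k>0$. Split them into \emph{blocks}, the maximal intervals on which $\lfloor\log_2\OPT_k\rfloor$ is constant. Let $\mathcal J$ be the set of first indices of the blocks. We claim that
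\begin{equation}
\label{eq:sumN}
\sum_{j\in\mathcal J}N_j\le7K .
\end{equation}
Fix $s$, and let $j_0<j_1<\cdots$ be the elements of $\mathcal J$ larger than $s$. The index $j_0-1$ lies in the block of $s$, and the indices $j_1-1,j_2-1,\dots$ lie in the successive later blocks. So $\OPT_{j_r-1}/\OPT_s\le2^{1-r}$. The terms with this $s$ thus contribute at most $\sum_{r\ge0}2^{(1-r)/3}<7$ to the left side of \eqref{eq:sumN}, which proves the claim.

For a budget $k$, let $j(k)$ be the first index of its block. Call $k$ \emph{exceptional} if
\[
k-j(k)+1<\frac{q}{7K}\cdot N_{j(k)} .
\]
The block starting at $j$ contains at most $qN_j/(7K)$ exceptional budgets, and strictly fewer if it contains any. By \eqref{eq:sumN}, fewer than $q$ budgets are exceptional. For every other budget, Theorem~\ref{thm:instance} with $j=j(k)$ and the inequality $\OPT_{j(k)}\le2\OPT_k$ give $R_k(X)=O(\log(2+7K/q))$.
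\end{proof}

\thmRandom*

\begin{proof}
Order the budgets $1,\dots,K$ by decreasing ratio, and let $p_q\le1/\Delta$ be the probability of the $q$-th one. By Theorem~\ref{thm:quantile}, $\E_k[R_k(X)]$ is at most a constant times
\[
\sum_{q=1}^Kp_q\ln\frac{2K}{q}\le\ln\frac{2K}{\Delta}+\frac1\Delta\sum_{1\le q\le\Delta}\ln\frac\Delta q\le\ln\frac{2K}{\Delta}+1 .
\]
This proves the second statement. The first is its special case with $2K$ in place of $K$ and $\Delta=K$.
\end{proof}

\section{One hard instance for greedy $k$-means++ and many budgets}
\label{sec:greedy}

We now prove the lower bound for the greedy rule. The clocks and the pairs $n_i,p_i$ below are adapted from \cite[Section 6]{GORT23}; the sequence $b_1,b_2,\dots$ is the new ingredient.

\thmGreedy*

\subsection{The construction}

We may assume that $K$ exceeds a large absolute constant. Set
\[
t=\left\lfloor\frac{\ell\ln K}{20\ln(\ell\ln K)}\right\rfloor,\qquad m=\lfloor K^{0.8}\rfloor,\qquad u_0=\lceil K^{0.4}\rceil .
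\]
The instance depends on a small rational $\eps>0$. Until the end of this section, asymptotic notation refers to $\eps\to0$ with $K$ and $\ell$ fixed. The points have rational weights; scaling them to integers gives a multiset on which the algorithm behaves in the same way.

Let $f_1,\dots,f_{t+1}$ be orthonormal vectors, let $f=(f_1+\dots+f_t)/\sqrt t$, and let $r_i=\eps^{-2i}$. The set $X$ consists of the following points.
\begin{enumerate}
\item The point $c=0$ has weight $1$. For $1\le j\le2K$, the point $b_j=\eps^{j/2}f$ has weight $\eps$. Let $B=\{b_1,\dots,b_{2K}\}$ and $A_0=B\cup\{c\}$.
\item For $i=1,\dots,t$ in turn, let $W_{i-1}$ and $\mu_{i-1}$ be the weight and the centroid of $A_{i-1}$. We add
\[
n_i=r_if_i\ \text{ of weight }1/t\qquad\text{and}\qquad p_i=n_i+\frac{W_{i-1}}{\eps}(n_i-\mu_{i-1})\ \text{ of weight }\eps,
\]
and let $A_i=A_{i-1}\cup\{n_i,p_i\}$. The choice of $p_i$ ensures that the centroid $\mu_i$ of $A_i$ is $n_i$. The weight of $A_i$ satisfies $1\le W_i\le2+o(1)$.
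\item The point $n_{t+1}=r_{t+1}f_{t+1}$ has at least $1/\eps$ times the weight of all other points together.
\item For $1\le i\le t$, the \emph{clock} $E_i$ consists of $m$ points of weight $\gamma_i$, to be chosen below. Each clock point is obtained from $n_{t+1}$ by moving a unit distance in a new direction, orthogonal to everything else.
\end{enumerate}
Once $n_{t+1}$ is a center, a point of $E_i$ costs $\gamma_i$ until it is chosen, and choosing it helps no other point.

For $1\le i\le t$, let $S_i=\{n_{t+1}\}\cup\bigcup_{i<i'\le t}(\{n_{i'},p_{i'}\}\cup E_{i'})$. We say that the algorithm is in \emph{state $(i,u)$} if its centers are $S_i$ together with $m-u$ points of $E_i$. The set $A_i$ lies within distance $O(r_i/\eps)=o(r_{i+1})$ of the origin, and $n_{i+1}$ is a point of $S_i$ of smallest norm. So in this state, each point of $A_i$ is at distance $(1+o(1))r_{i+1}$ from the centers. By \eqref{eq:centroid}, choosing $y\in A_i$ lowers the cost by
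\begin{equation}
\label{eq:drop}
D_i(y)=\phi(A_i,S_i)-\phi^*(A_i)-W_i\|y-n_i\|^2=(1+o(1))\,W_i\,r_{i+1}^2 .
\end{equation}

\begin{claim}
\label{cl:order}
For small $\eps$, every $b_j\in B$ and every $y\in A_i\setminus(A_0\cup\{n_i\})$ satisfy
\[
D_i(n_i)>D_i(b_j)>D_i(c)>D_i(y).
\]
\end{claim}
\begin{proof}
By \eqref{eq:drop}, it suffices to compare distances to $n_i$. We have $\|c-n_i\|=r_i$ and
\[
0<\|b_j-n_i\|^2=r_i^2-2r_i\eps^{j/2}/\sqrt t+\eps^j<r_i^2 .
\]
Next, $\|p_i-n_i\|\ge r_i/(2\eps)>r_i$. Finally, let $y\in\{n_{i'},p_{i'}\}$ with $i'<i$. Then $y\ne0$ and $\langle y,f_i\rangle\le0$; the inner product is negative for $y=p_1$ and zero otherwise. Hence $\|y-n_i\|>r_i$.
\end{proof}

We choose a rational $\gamma_i$ with $D_i(c)<\gamma_i<\min_jD_i(b_j)$. This is not circular, since $D_i$ does not depend on the weights of the clocks. By \eqref{eq:drop}, $\gamma_i=(1+o(1))W_ir_{i+1}^2$.

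\subsection{Greedy $k$-means++ on the construction}

In state $(i,u)$, the clock $E_i$ costs $u\gamma_i$, the set $A_i$ costs $(1+o(1))\gamma_i$, and all other points together cost $o(\gamma_i)$. So for small $\eps$, a single candidate
\begin{itemize}
\item equals $n_i$ with probability between $\frac1{3t(u+1)}$ and $\frac2{t(u+1)}$,
\item equals a given $b_j$ with probability at least $\frac{\eps}{3(u+1)}$, and lies in $B$ with probability $o(1)$,
\item lies outside $E_i$ with probability at most $\frac2{u+1}$.
\end{itemize}
By Claim~\ref{cl:order} and the choice of $\gamma_i$, the greedy rule prefers $n_i$ to $B$, it prefers $B$ to $E_i$, and it prefers $E_i$ to everything else.

\emph{Phase $i$} starts in state $(i,m)$. It \emph{succeeds} if $n_i$ is chosen in some state $(i,u)$ with $u\ge u_0$ and, in case $i\ge2$, the algorithm then reaches state $(i-1,m)$.

\begin{claim}
\label{cl:phase}
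For small $\eps$, a phase that has started succeeds with probability at least $1-1/(4t)$.
\end{claim}
\begin{proof}
Suppose that $n_i$ is not chosen in any state $(i,u)$ with $u\ge u_0$. Then one of three events occurs. The first is that a candidate from $B$ appears in one of these states, which has probability $o(1)$. The second is that in one of these states no candidate lies in $E_i$. Since $\ell\ge2$, this has probability at most $\sum_{u\ge u_0}4/(u+1)^2\le4/u_0\le1/(20t)$. The third is that the algorithm passes through all states with $u_0\le u\le m$ and $n_i$ is never a candidate. This has probability at most
\[
\exp\left(-\frac{\ell}{3t}\sum_{u=u_0}^m\frac1{u+1}\right)\le\exp\left(-\frac{\ell\ln K}{10t}\right)\le\frac1{(\ell\ln K)^2}\le\frac1{20t}.
\]

Now suppose that $n_i$ is chosen in state $(i,u)$ and that $i\ge2$. The point $p_i$ and the $u$ remaining points of $E_i$ each cost at least $r_i^2/(4\eps)$ until they are chosen. All other points together cost $O(r_i^2)$. So with probability $1-o(1)$, the next $u+1$ steps choose exactly these points, and the algorithm reaches state $(i-1,m)$.
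\end{proof}

Let $Z=X\setminus B$. It has $2+t(m+2)\le K$ points.

\begin{claim}
\label{cl:trap}
For small $\eps$, each $b_j$ is among the first $K$ centers with probability at least $\eps t^2/16$.
\end{claim}
\begin{proof}
The first center is $n_{t+1}$ with probability $1-o(1)$, which starts phase $t$. By Claim~\ref{cl:phase}, all phases succeed with probability at least $1/2$.

For $u\ge u_0$, let $\pi_{i,u}$ be the probability of visiting state $(i,u)$. Let $\alpha_{i,u}$ and $\beta_{i,u}$ be the probabilities that the step taken from this state chooses $n_i$ and $b_j$, respectively. Then $\sum_{u\ge u_0}\pi_{i,u}\alpha_{i,u}\ge1/2$ for every $i$, and $\alpha_{i,u}\le2\ell/(t(u+1))$. The point $b_j$ is chosen if one candidate equals $b_j$ and no other candidate lies in $B\cup\{n_i\}$. As $\ell/u_0\le K^{-0.3}$,
\[
\beta_{i,u}\ge\frac{\ell\eps}{3(u+1)}\left(1-\frac{2\ell}{t(u+1)}-o(1)\right)\ge\frac{\ell\eps}{4(u+1)}\ge\frac{\eps t}{8}\,\alpha_{i,u}.
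\]
The events of choosing $b_j$ from different states are disjoint. Their total probability is thus at least $t\cdot\frac{\eps t}8\cdot\frac12$. In each state the centers form a proper subset of $Z$, so all these events occur within the first $K$ steps.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:greedy}]
Let $K\le k\le2K-1$ and $j=k-|Z|+1$, so that $1\le j\le2K$. The set $Z_j=Z\cup\{b_1,\dots,b_{j-1}\}$ has $k$ points. Using it as the set of centers gives $0<\OPT_k\le\sum_{i\ge j}\eps^{i+1}\le2\eps^{j+1}$.

We claim that every set $C\subseteq X$ of $k$ centers that contains $b_j$ has cost at least $\eps^j/4$. A point $b_i$ with $i<j$ is at distance at least $\eps^{i/2}/2$ from all other points, so it costs at least $\eps^{i+1}/4\ge\eps^j/4$ unless it is a center. A point of $Z\setminus\{c\}$ has weight at least $\eps$ and is at distance at least $1$ from all other points, so it costs at least $\eps$ unless it is a center. If all these points are centers, then $C=(Z_j\setminus\{c\})\cup\{b_j\}$, and $c$ costs $\eps^j$.

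By Claim~\ref{cl:trap}, the expected cost at budget $k$ is at least $\eps^{j+1}t^2/64$. The expected ratio is therefore at least $t^2/128$, for all these budgets simultaneously.
\end{proof}

\appendix

\section{Hard instances for $k$-means++}
\label{sec:tight}

The tightness of Theorems~\ref{thm:random} and~\ref{thm:quantile} follows from a known bicriteria lower bound.

\begin{fact}[\cite{MRS20}]
\label{fact:bicriteria}
For all integers $1\le\Delta\le j$, there is a Euclidean input on which $\E[\phi(X,C_{j+\Delta})]=\Omega(\log(j/\Delta))\cdot\OPT_j$ and $\OPT_{j+\Delta}>0$.
\end{fact}

\begin{proposition}
\label{prop:tight}
For all $1\le q\le K$, there is an input with $R_k(X)=\Omega(\log(2K/q))$ for every $k\in\{K-q+1,\dots,K\}$.
\end{proposition}
\begin{proof}
If $K/q$ is bounded by a constant, use $R_k(X)\ge1$. Otherwise apply Fact~\ref{fact:bicriteria} with $j=K-q$ and $\Delta=q$. For $j\le k\le K$, we have $\phi(X,C_k)\ge\phi(X,C_K)$ and $\OPT_k\le\OPT_j$.
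\end{proof}

Next, we show that no higher moment of the ratio can be bounded.

\begin{proposition}
\label{prop:moments}
Let $K\ge2$. For every sufficiently small rational $\eps>0$, there is an input on which, for every $k\in\{K,\dots,2K-1\}$, the ratio $\phi(X,C_k)/\OPT_k$ is at least $1/(2\eps)$ with probability at least $\eps/2$.
\end{proposition}
\begin{proof}
Take the origin with weight $1$ and orthonormal points $x_1,\dots,x_{2K}$, where $x_i$ has weight $\eps^i$. Then $0<\OPT_k\le2\eps^k$. As $\eps\to0$, the first $k-1$ centers are the origin and $x_1,\dots,x_{k-2}$ with probability $1-o(1)$. Given this, the next center is $x_k$ with probability $(1-o(1))\eps$. In that case $x_{k-1}$ costs $\eps^{k-1}$.
\end{proof}

On this input, the $(1+\delta)$-th moment of the ratio is $\Omega(\eps^{-\delta})$ for all these budgets.

\section{Other metrics and exponents}
\label{sec:metric}

Fix $z\ge1$. Let $X$ lie in a metric space, let the cost of a point be the $z$-th power of its distance to the nearest center, and let Algorithm~\ref{alg:kmpp} sample in proportion to this cost. Let $\phi^*(Q)$ be the optimal cost of $Q$ with one center, and let $\mu(Q)$ be such a center. Sections~\ref{sec:hits} and~\ref{sec:analysis} use the geometry only through Lemmas~\ref{lem:five}, \ref{lem:swap}, and~\ref{lem:merge}.

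The proofs of Lemmas~\ref{lem:swap} and~\ref{lem:merge} use only the triangle inequality and Minkowski's inequality. They give the constants $2^z$ and $3^z$ in place of $4$ and $9$.

Lemma~\ref{lem:five} holds with the constant $4^z$, by the argument of \cite{AV07}, which we recall. Averaging the triangle inequality over $Q$ gives $\phi(x,C)\le2^{z-1}\big(\phi(Q,C)+\phi(Q,\{x\})\big)/|Q|$. Moreover, $\phi(Q,C+x)$ is at most both $\phi(Q,C)$ and $\phi(Q,\{x\})$. Hence
\[
\sum_{x\in Q}\phi(x,C)\,\phi(Q,C+x)\le2^z\,\phi(Q,C)\cdot\frac1{|Q|}\sum_{x\in Q}\phi(Q,\{x\})\le4^z\,\phi(Q,C)\,\phi^*(Q),
\]
where the last step uses the triangle inequality through $\mu(Q)$.

Theorems~\ref{thm:random}--\ref{thm:instance} therefore hold in this setting, with constants that depend only on $z$.

\end{document}
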